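\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eqdf}{\triangleq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zbox}{\mathrm{ZBox}}
\newcommand{\rbox}{\mathrm{RBox}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\msp}{\textsc{min-sum-packing}}
\newcommand{\msc}{\textsc{min-sum-covering}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
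\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of Weak Oscillation of the Min-Sum Algorithm
for Packing and Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The min-sum algorithm is a message-passing heuristic for integer
programs. Even and Halabi proved that on packing and covering problems
with a zero-one matrix, an integral constraint vector and box
constraints, its outputs in even and in odd iterations enclose every
optimal solution of the linear programming (LP) relaxation. Their proof
uses graph covers of large girth and an exchange argument on computation
trees.

We prove the same theorem, in the same generality, by a short induction
on the number of iterations. The induction carries one inequality, which
compares the increments of a message with the dual price of the
constraint that sends it. Neither covers nor trees are needed, and both
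parities are handled at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{packing problem} asks for an integral vector $\vx$ of maximum
weight subject to $\vA\vx\le\vb$ and $\mathbf{0}\le\vx\le\vX$, where
$\vA$ is a zero-one matrix and $\vb$ and $\vX$ are integral. A
\emph{covering problem} asks for minimum weight, with $\vA\vx\ge\vb$ in
place of $\vA\vx\le\vb$. Weighted matching, independent set and set cover
are examples.

One may attack such a problem by solving its LP relaxation, or by running
the form of belief-propagation known as the \emph{min-sum algorithm}. The
\emph{weak oscillation theorem} of Even and Halabi~\cite{EH} relates the
two approaches. For a packing problem, with zero initial messages and
suitable tie-breaking, the output is coordinatewise at least every LP
optimum after an even number of iterations, and at most every LP optimum
after an odd number. Hence the output can stabilize only if the LP
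optimum is unique and integral. The purpose of this paper is to derive
this theorem directly from the update rules.

\paragraph{Previous Work.}
The failure of the min-sum algorithm in the presence of a fractional LP
optimum was shown for matchings by Sanghavi, Malioutov and
Willsky~\cite{SMW11}, and for independent sets by Sanghavi, Shah and
Willsky~\cite{SSW09} (see also~\cite{SS}). The argument in~\cite{SSW09}
grows an alternating subtree of the computation tree and uses it to
perturb the LP optimum.

The only earlier proof of the general theorem that we know of is the one
in~\cite{EH}. It realizes an LP optimum as an integral assignment in a
graph cover, by a theorem of Ruozzi and Tatikonda~\cite{RT12}, and lifts
this cover further to increase its girth. It then identifies the
algorithm with a dynamic program on a ball in the cover, selects a
``skinny'' subtree of an alternating tree in the ball, and checks the
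feasibility of two hybrid assignments. The opposite question, namely when
the algorithm does converge, is studied in~\cite{BSS08,BBCZ11,SMW11,PS17}
and in the appendix of~\cite{EH}; we do not treat it.

\paragraph{Our Results.}
We give a new proof of the weak oscillation theorem for packing and for
covering problems (Theorems~\ref{thm:pack} and~\ref{thm:cover}). As
in~\cite{EH}, the zero-one matrix, the real weights and the box are
arbitrary, and both the LP and the algorithm may have ties. The proof
consists of one lemma (Lemma~\ref{lemma:price}) and one summation. Its
only external ingredient is textbook LP duality.
Appendix~\ref{app:primal}, which the proof does not rely on, shows that
even this ingredient can be removed.

\paragraph{Techniques.}
An optimal dual solution assigns a price $\lambda_C$ to each constraint
$C$. A message from $C$ to a variable $v$ also quotes prices: its
decrease from $\beta$ to $\beta+1$ is what $C$ charges $v$ for one more
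unit. We show that in even iterations $C$ charges at most $\lambda_C$ per
unit below the LP value of $v$, and in odd iterations it charges at least
$\lambda_C$ per unit above that value. This statement concerns a single
edge, so it can be verified one update at a time. No assignment to more
than one constraint is ever constructed.

Several ingredients have appeared before. Complementary slackness was
applied to alternating paths in computation trees by Bayati \emph{et
al.}~\cite{BBCZ11}. Messages were related to prices
in~\cite{BSS08,MVR11}. For independent sets, it is well known that the
update reverses order and thus yields bounds that alternate with the
parity~\cite{GNS06,SS}. Finally, the exchange of one unit inside a
constraint, used in Lemma~\ref{lemma:price}, is the local step from which
the skinny trees of~\cite{EH} are built; see
also~\cite[Condition~C3]{PS17}. Our contribution is the inductive
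inequality that makes this local step sufficient.

\section{Preliminaries}\label{sec:prelim}

\subsection{Packing and Covering Linear Programs}
We mostly keep the notation of~\cite{EH}. Let $\N\eqdf\{0,1,2,\ldots\}$
and $[k]\eqdf\{0,\ldots,k\}$. An instance is given by
$\vA\in\{0,1\}^{m\times n}$, $\vb\in\N^m$, $\vX\in\N^n$ and $\vw\in\R^n$.
Put $\zbox(\vX)\eqdf\prod_i[X_i]$ and $\rbox(\vX)\eqdf\prod_i[0,X_i]$.
The \emph{packing LP} and the \emph{covering LP} are, respectively,
\begin{align*}
&\max\{\vw^T\vx \mid \vA\vx\le\vb,~\vx\in\rbox(\vX)\},\\
&\min\{\vw^T\vx \mid \vA\vx\ge\vb,~\vx\in\rbox(\vX)\}.
\end{align*}
They relax the integer programs in which $\vx\in\zbox(\vX)$. The packing
LP is always feasible, and we consider only feasible covering LPs.

\subsection{Factor Graph Representation}
The \emph{factor graph} has a set $\calV$ of variable vertices, one per
column of $\vA$, and a set $\calC$ of constraint vertices, one per row.
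The pair $(v,C)$ is an edge if $\vA_{C,v}=1$. We write $\calN(\cdot)$ for
the neighborhood of a vertex, $\ve_v$ for the unit vector of $v\in\calV$,
and
\[
\vy(C)\eqdf\sum_{u\in\calN(C)}y_u \qquad (\vy\in\R^n,~C\in\calC).
\]
Thus the packing constraint $C$ reads $\vx(C)\le b_C$.

\section{Min-Sum Algorithms for Packing and Covering}\label{sec:min-sum}

\subsection{The Min-Sum Algorithm}
Algorithm \msp\ passes functions $[X_v]\to\R\cup\{-\infty\}$ in both
directions of each edge $(v,C)$. It starts from
$\mu^{(0)}_{C\to v}\equiv0$, and in iteration $t\ge1$ it computes
\begin{align}
\mu^{(t)}_{v\to C}(\beta)&\eqdf
 w_v\beta+\sum_{C'\in\calN(v)\setminus\{C\}}\mu^{(t-1)}_{C'\to v}(\beta),
 \label{eq:var}\\
\mu^{(t)}_{C\to v}(\beta)&\eqdf
 \max\bigg\{\sum_{u\in\calN(C)\setminus\{v\}}\mu^{(t)}_{u\to C}(z_u)
 ~\bigg\vert~\vz\in\zbox(\vX),~z_v=\beta,~\vz(C)\le b_C\bigg\},
 \label{eq:con}
\end{align}
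where $\max\emptyset=-\infty$. After $t$ iterations the \emph{belief} of
$v$ is
\begin{equation}\label{eq:belief}
\mu^{(t)}_v(\beta)\eqdf w_v\beta+\sum_{C\in\calN(v)}\mu^{(t)}_{C\to v}(\beta).
\end{equation}
Let $\delta_{v,t}\subseteq[X_v]$ be the set of maximizers of
$\mu^{(t)}_v$. The output $\hat{x}^{(t)}_v$ is $\max\delta_{v,t}$ for
even $t$, and $\min\delta_{v,t}$ for odd $t$.

Algorithm \msc\ is defined by complementation. It runs \msp\ with the
constraint vector $\vd\eqdf\vA\vX-\vb$, and then replaces each value
$\beta$ of $v$, in $\delta_{v,t}$ and in the output, by $X_v-\beta$.

\paragraph{Conventions.}
The arXiv text of~\cite{EH} is not uniform on two points. In both we take
the reading that its proof uses; under the other reading the theorem is
false.
(1)~The vector $\vb$ is integral, as in the abstract and introduction
of~\cite{EH}, although Definition~1 there admits real entries. For the
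constraint $x_1\le\frac12$ with $w_1=X_1=1$, the LP optimum is $\frac12$
while $\delta_{1,2}=\{0\}$.
(2)~The belief contains the term $w_v\beta$, as in~\cite[Lemma~13]{EH},
although the pseudocode there omits it. Without this term, the constraint
$x_1+x_2\le1$ with $\vw=(2,1)$ and $\vX=(1,1)$ would give
$\delta_{1,2}=\{0\}$, while the LP optimum has $x_1=1$.

\subsection{Main Results}
\paragraph{Notation.}
We write $\OPTLP$ for the set of optima of the LP under discussion, and
$x_r^{\min}$ and $x_r^{\max}$ for the least and the greatest value of
$x_r$ over $\vx\in\OPTLP$. Both theorems below are proved in
Section~\ref{subsec:proof}.

\begin{theorem}[weak oscillation, {\cite[Theorem~4]{EH}}]\label{thm:pack}
For every packing instance, every $r\in\calV$ and every $t\in\N$,
algorithm \msp\ satisfies:
\begin{enumerate}
\item $\max\delta_{r,t}\ge x_r^{\max}$ if $t$ is even.
\item $\min\delta_{r,t}\le x_r^{\min}$ if $t$ is odd.
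\end{enumerate}
\end{theorem}

\noindent The outputs are integers, so the next statement is immediate.

\begin{corollary}
If $\vx\in\OPTLP$, $s$ is odd and $t$ is even, then
$\hat{x}^{(s)}_r\le\lfloor x_r\rfloor\le\lceil x_r\rceil\le\hat{x}^{(t)}_r$.
In particular, if $\hat{x}^{(s)}_r=\hat{x}^{(t)}_r$, then every LP
optimum assigns this integer to $r$.
\end{corollary}

\noindent For covering problems the parities are interchanged.

\begin{theorem}[weak oscillation, {\cite[Theorem~7]{EH}}]\label{thm:cover}
For every feasible covering instance, every $r\in\calV$ and every
$t\in\N$, algorithm \msc\ satisfies:
\begin{enumerate}
\item $\min\delta_{r,t}\le x_r^{\min}$ if $t$ is even.
\item $\max\delta_{r,t}\ge x_r^{\max}$ if $t$ is odd.
\end{enumerate}
\end{theorem}

\section{Dual Prices}\label{sec:dual}

From now on, $\vx$ is an arbitrary but fixed optimum of the packing LP.
We use the standard optimality conditions of linear programming (see,
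e.g.,~\cite[Section~4.3]{BT97}), written for this LP.

\begin{proposition}[complementary slackness]\label{prop:cs}
There are prices $\lambda_C\ge0$, for $C\in\calC$, such that:
\begin{enumerate}
\item[(i)] $\lambda_C=0$ if $\vx(C)<b_C$.
\item[(ii)] $w_v\ge\sum_{C\in\calN(v)}\lambda_C$ if $x_v>0$, and
$w_v\le\sum_{C\in\calN(v)}\lambda_C$ if $x_v<X_v$.
\end{enumerate}
\end{proposition}

For a sign $\sigma\in\{+1,-1\}$, let
\[
S_v^{\sigma}\eqdf\{\beta\in[X_v] \mid \sigma\cdot(x_v-\beta)>0\}
\]
be the set of values from which a step of $\sigma$ points towards $x_v$.
If $S_v^{+1}$ is nonempty then $x_v>0$, and if $S_v^{-1}$ is nonempty
then $x_v<X_v$. Hence, by $0\le x_v\le X_v$ and by~(ii),
\begin{equation}\label{eq:step}
\beta\in S_v^{\sigma}\quad\Longrightarrow\quad
\beta+\sigma\in[X_v]\quad\text{and}\quad
\sigma w_v\ge\sigma\sum_{C\in\calN(v)}\lambda_C .
\end{equation}

\section{Proof of Main Results}\label{sec:proofs}

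\subsection{Comparing Messages with Prices}
Messages are never subtracted below, so the value $-\infty$ needs no
special care.

\begin{lemma}\label{lemma:price}
Let $t\in\N$ and $\sigma=(-1)^t$. For every edge $(v,C)$ and every
$\beta\in S_v^{\sigma}$,
\[
\mu^{(t)}_{C\to v}(\beta+\sigma)\;\ge\;\mu^{(t)}_{C\to v}(\beta)-\sigma\lambda_C .
\]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the claim is $0\ge-\lambda_C$. Let
$t\ge1$. We may assume that $\mu^{(t)}_{C\to v}(\beta)>-\infty$. Let
$\vz$ attain the maximum in~\eqref{eq:con}; in particular, $z_v=\beta$.
We turn $\vz$ into a candidate for the maximum that defines
$\mu^{(t)}_{C\to v}(\beta+\sigma)$. By~\eqref{eq:step}, the candidates
below lie in $\zbox(\vX)$.

\medskip\noindent
\emph{Case 1: $z_u\in S_u^{-\sigma}$ for some $u\in\calN(C)$.}
Then $u\ne v$, and we take $\vz+\sigma\ve_v-\sigma\ve_u$. This vector
satisfies $C$ because the sum over $\calN(C)$ is unchanged. Only the term
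of $u$ in~\eqref{eq:con} is affected. By~\eqref{eq:var} and the induction
hypothesis, and then by~\eqref{eq:step}, both with the sign $-\sigma$,
\begin{align*}
\mu^{(t)}_{u\to C}(z_u-\sigma)
&\ge\mu^{(t)}_{u\to C}(z_u)-\sigma w_u
   +\sigma\sum_{C'\in\calN(u)\setminus\{C\}}\lambda_{C'}\\
&\ge\mu^{(t)}_{u\to C}(z_u)-\sigma\lambda_C ,
\end{align*}
as required.

\medskip\noindent
\emph{Case 2: there is no such $u$.}
Then $\sigma(x_u-z_u)\ge0$ for all $u\in\calN(C)$, with strict inequality
for $u=v$. Therefore $\sigma\cdot(\vx(C)-\vz(C))>0$. We take
$\vz+\sigma\ve_v$. No term in~\eqref{eq:con} is affected, so it suffices
to show that this vector satisfies $C$ and that $\sigma\lambda_C\ge0$.
\begin{itemize}
\item If $\sigma=+1$, then $\vz(C)<\vx(C)\le b_C$. Thus
$\vz(C)+1\le b_C$ by integrality, and $\lambda_C\ge0$.
\item If $\sigma=-1$, then $\vx(C)<\vz(C)\le b_C$. Thus
$\vz(C)-1\le b_C$, and $\lambda_C=0$ by
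Proposition~\ref{prop:cs}(i).\qedhere
\end{itemize}
\end{proof}

\subsection{Weak Oscillation - Proof of Theorems~\ref{thm:pack}
and~\ref{thm:cover}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Let $\sigma=(-1)^t$ and $\beta=\hat{x}^{(t)}_r$. By the tie-breaking
rule, $\beta\in\delta_{r,t}$ and $\beta+\sigma\notin\delta_{r,t}$.
Suppose that $\beta\in S_r^{\sigma}$. Summing Lemma~\ref{lemma:price}
over $C\in\calN(r)$ and applying~\eqref{eq:step} gives
\[
\mu^{(t)}_r(\beta+\sigma)\;\ge\;
\mu^{(t)}_r(\beta)+\sigma w_r-\sigma\sum_{C\in\calN(r)}\lambda_C
\;\ge\;\mu^{(t)}_r(\beta).
\]
Then $\beta+\sigma\in\delta_{r,t}$, a contradiction. Hence
$\beta\notin S_r^\sigma$, that is, $\beta\ge x_r$ for even $t$ and
$\beta\le x_r$ for odd $t$. The theorem follows because $\vx\in\OPTLP$
was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The vector $\vd=\vA\vX-\vb$ is integral, and it is nonnegative since the
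covering LP is feasible. The map $\vy\mapsto\vX-\vy$ is a bijection from
the feasible set of the packing LP with constraint vector $\vd$ to that
of the covering LP. Since $\vw^T(\vX-\vy)=\vw^T\vX-\vw^T\vy$, it maps the
maximizers onto the minimizers. Algorithm \msc\ applies the same
reflection to $\delta_{r,t}$. A reflection interchanges minima and
maxima, so the claim is Theorem~\ref{thm:pack} for $\vd$.
\end{proof}

\appendix

\section{On Avoiding LP Duality}\label{app:primal}

The induction also works without Proposition~\ref{prop:cs}, if prices are
replaced by perturbations of $\vx$ in the spirit of~\cite{SSW09}.

Call a constraint $D$ \emph{tight} if $\vx(D)=b_D$. Call $\vg\in\R^n$
\emph{admissible} if $g_u\ge0$ whenever $x_u=0$, and $g_u\le0$ whenever
$x_u=X_u$. Sums of admissible vectors are admissible, and $-\sigma\ve_v$
is admissible if $S_v^\sigma\ne\emptyset$. A
\emph{$(C,\sigma)$-direction} is an admissible $\vg$ such that
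$\vg(D)\le\sigma\cdot\mathbf{1}[D=C]$ for every tight $D$.
Lemma~\ref{lemma:price} is replaced by the following claim: \emph{if
$\sigma=(-1)^t$, $\beta\in S_v^\sigma$ and $\mu^{(t)}_{C\to v}(\beta)$ is
finite, then some $(C,\sigma)$-direction $\vg$ satisfies}
\[
\mu^{(t)}_{C\to v}(\beta+\sigma)\ge\mu^{(t)}_{C\to v}(\beta)-\vw^T\vg .
\]

The proof uses the same candidates. For $t=0$ and in Case~2, either
$\sigma=+1$ or $C$ is not tight, so $\vg=\mathbf{0}$ works. In Case~1,
the value $\mu^{(t)}_{u\to C}(z_u)$ is finite, and so are its summands
in~\eqref{eq:var}. The induction hypothesis at $z_u$ thus provides a
$(C',-\sigma)$-direction $\vg^{C'}$ for each
$C'\in\calN(u)\setminus\{C\}$. Then
$\vg=\sigma\ve_u+\sum_{C'}\vg^{C'}$ is a $(C,\sigma)$-direction, and
\eqref{eq:var} gives
$\mu^{(t)}_{u\to C}(z_u-\sigma)\ge\mu^{(t)}_{u\to C}(z_u)-\vw^T\vg$.

To deduce Theorem~\ref{thm:pack}, suppose that
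$\beta=\hat{x}^{(t)}_r\in S_r^\sigma$. All messages are finite at $0$ (by
induction, with $\vz=\mathbf{0}$ in~\eqref{eq:con}), so
$\mu^{(t)}_r(\beta)\ge\mu^{(t)}_r(0)>-\infty$. The claim therefore
provides a $(C,\sigma)$-direction $\vg^C$ for each $C\in\calN(r)$. The
vector $\vg=-\sigma\ve_r+\sum_C\vg^C$ is admissible, and $\vg(D)\le0$ for
every tight $D$. Hence $\vx+\varepsilon\vg$ is feasible for small
$\varepsilon>0$, and $\vw^T\vg\le0$ because $\vx$ is optimal. We obtain
$\mu^{(t)}_r(\beta+\sigma)\ge\mu^{(t)}_r(\beta)-\vw^T\vg\ge\mu^{(t)}_r(\beta)$,
which contradicts $\beta+\sigma\notin\delta_{r,t}$.

\end{document}
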